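# The stiction oscillator under harmonic forcing: Robust chaos whenever static friction exceeds dynamic friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study the classical harmonically forced oscillator with static friction $\mu_s$ and dynamic friction $\mu_d$. Its chaotic attractors are known from simulations, and Kristiansen [12] proved that a regularized, slowly forced version has a horseshoe. We prove that for every ratio $\mu_s/\mu_d>1$ there is an open set of forcing amplitudes and frequencies for which the oscillator has a chaotic attractor, with a physical measure and a positive Lyapunov exponent. The condition on the ratio is sharp. We also find an open set of parameters, with $\mu_s/\mu_d$ arbitrarily close to $1$, for which Lebesgue almost every solution is chaotic, and there we compute the Lyapunov exponent to leading order. Finally, we show that these attractors give topological horseshoes in the regularized model at fixed forcing frequency.

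## 1. Introduction

The basic model of forced vibration with dry friction is
$$\ddot x+x+f=g(t),\tag{1.1}$$
where $g$ is the forcing and $f$ is the friction force. Under Coulomb's law, $f=\mu\operatorname{sign}\dot x$ for $\dot x\neq0$ and $|f|\le\mu$ for $\dot x=0$. This law is monotone, so any two solutions satisfy
$$\frac{d}{dt}\,\frac12\left[(x_1-x_2)^2+(\dot x_1-\dot x_2)^2\right]=-(\dot x_1-\dot x_2)(f_1-f_2)\le0.\tag{1.2}$$
Solutions never separate, and no forcing can produce chaos.

In real contacts it takes more force to start a motion than to sustain it. This effect, called stiction, destroys monotonicity. We ask how much stiction is needed before (1.1) has chaos that can be observed, meaning chaos on a set of initial conditions of positive volume and for an open set of parameters. We show that any amount is enough.

### 1.1. Model

We consider
$$\dot x=y,\qquad \dot y=-u-f,\qquad u:=x-\cos\omega t,\tag{1.3}$$
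with $0<\omega<1$, $\mu_s>\mu_d>0$ and the following stiction law.

- If $y=0$ and $|u|<\mu_s$, the mass *sticks*: $f=-u$.
- Otherwise it *slips*: $f=\mu_d\operatorname{sign}y$. A slip from rest starts in the direction of $-u$.

The numbers $\mu_s,\mu_d$ are the friction forces divided by the forcing amplitude. Their ratio is therefore fixed by the materials, while $\mu_s$ and $\omega$ can be chosen through the forcing.

We call the end of a stick phase a *breakaway* and the end of a slip a *stop*. A stop with $|u|\ge\mu_s$ is a *reversal*. Letting the mass slip when $|u|=\mu_s$ is a convention that removes the nonuniqueness described in [2]. A slip from rest starts with $|\dot y|\ge\mu_s-\mu_d$, so events cannot accumulate. Forward solutions therefore exist for all time and are unique.

Throughout we write
$$\Delta=\mu_s-\mu_d,\qquad H=\frac\pi\omega,\qquad K=\frac1{1-\omega^2},\qquad \kappa=K\omega^2=K-1 .$$
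The system has the symmetry $\mathbb S:(x,y,t)\mapsto(-x,-y,t+H)$. Unless stated otherwise, the phase space is the quotient $\mathbb R^3/\mathbb S$, so mirror-image attractors are counted once.

### 1.2. Background

The periodic responses of the friction oscillator were studied by Den Hartog [7] and, with stiction, by Shaw [17]. Csernák, Stépán and Shaw [5, 6] described a continuum of asymmetric periodic solutions at $\omega=1/(2n)$.

The evidence for chaotic attractors in (1.3) has been numerical. Licskó and Csernák [15, 16] report chaos and transient chaos when $\mu_s/\mu_d$ is large. In [4] they follow chaotic solutions to realistic ratios and relate them to asymmetric solutions. That observation suggested the parameter range of Section 3.

Analytical results concern other models. Chaos near grazing-sliding bifurcations of Filippov systems is studied in [8, 18, 19], and Begun and Kryzhevich [1] prove topological chaos in a model of percussive drilling. The closest result is due to Kristiansen [12]. Following [2], he replaces $f$ by a smooth function $\mu_d\phi(y/\varepsilon)$ and takes $\omega=O(\varepsilon)$. Under two conditions on the reduced flow, he obtains a horseshoe from the canards of a folded saddle. Such a horseshoe attracts only a null set, so it does not determine what typical solutions do.

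We prove three results.

- For every ratio $\mu_s/\mu_d>1$, system (1.3) has a chaotic attractor for an open set of $(\omega,\mu_s)$ (Theorem 3.1). By (1.2), the oscillator can therefore be forced into chaos if and only if $\mu_s>\mu_d$.
- In explicit open regions adjacent to $\mu_s=\mu_d$, almost every solution is chaotic and no periodic solution is stable (Theorem 4.1).
- At all these parameter values, the regularized model has positive topological entropy for all small $\varepsilon$ (Theorem 5.1).

To our knowledge, this is the first proof of a chaotic attractor for (1.3). No step uses numerical computation.

### 1.3. Outline

Section 2 reduces the problem to interval maps and shows that the reduction respects null sets. Sections 3, 4 and 5 contain the three theorems, and Section 6 discusses their scope.

## 2. The return map approach

Consider a slip with $y<0$ that starts from rest at time $s$ with $u=\mu_d+d$. Solving the linear equation gives
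$$x(s+t)-x(s)=K[\cos\omega(s+t)-\cos\omega s]+(\kappa\cos\omega s-d)(1-\cos t)+K\omega\sin\omega s\,\sin t,\tag{2.1}$$
$$\begin{aligned}y(s+t)&=-K\omega\sin\omega(s+t)+(\kappa\cos\omega s-d)\sin t+K\omega\sin\omega s\,\cos t\\&=-d\sin t-\omega\int_0^t\sin(t-t')\sin\omega(s+t')\,dt'.\end{aligned}\tag{2.2}$$

For $|x-\mu_s|<1$, define $s(x)\in(0,H)$ by $\cos\omega s(x)=x-\mu_s$. Then $\sigma(x):=(x,0,s(x))$ is the breakaway point at position $x$. The slip that starts there has $d=\Delta$, and its position at time $t$ is
$$X(t;s)=K\cos\omega t+\mu_d+(\Delta-\kappa\cos\omega s)\cos(t-s)+K\omega\sin\omega s\,\sin(t-s).\tag{2.3}$$

**Lemma 2.1.** *Suppose that the slip from $\sigma(x)$ stops after a time $\ell$, at position $x_1$ and with $\dot y\ne0$. Then*
$$\frac{dx_1}{dx}=\cos\ell-\frac{\Delta\sin\ell}{\omega\sin\omega s}.\tag{2.4}$$

*Proof.* At the stop, $\partial_tX=0$ and $\partial_sX=-\omega\sin\omega s\cos\ell+\Delta\sin\ell$. Divide by $dx/ds=-\omega\sin\omega s$. ∎

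So when $\Delta>0$, a slip that is slightly shorter than a whole number of natural periods is expanding. Our task is to trap solutions in a region where this expansion prevails.

### 2.1. Null sets

Sticking collapses phase space volume. An open set of solutions could therefore conceivably land on a single unstable orbit. To exclude this, we use a version of Julia's theorem on implicit functions [11]; see also [9].

**Lemma 2.2.** *Let $U$ be a connected Riemann surface, and let $Z\subset U\times\mathbb C$ be a closed irreducible analytic curve that is not a fibre $\{z\}\times\mathbb C$. Then the projection $V$ of $Z$ is dense in $U$.*

*Proof.* The set $V$ is open. If it is not dense, choose $z_1$ on the boundary of $\overline V$. Then $z_1\notin V$. Since $Z$ is closed, there is a disc $D$ around $z_1$ over which $Z$ has no point with $|w|\le1$.

On $D$ put $g(z)=\max\{-\log|w|:(z,w)\in Z\}$, with $g=-\infty$ outside $V$. This function is upper semicontinuous. It has the local sub-mean value property, as one sees by parameterizing a branch of $Z$ through a maximizing point as $(z+\zeta^k,w(\zeta))$. Thus $g$ is subharmonic, finite on $D\cap V$, and equal to $-\infty$ on a nonempty open set. This is impossible. ∎

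**Proposition 2.3.** *Let $\mathcal N\subset\mathbb R$ be a null set. The initial conditions in $\mathbb R^3$ whose solutions ever stick at a position in $\mathcal N$ form a null set.*

*Proof.* Consider first the earliest stick phase of a solution that starts with $y\neq0$. Suppose that it begins at $(x,0,t')$. Reversals are simple zeros of $y$. Following the solution backwards, we find that its initial point is the image of $(x,t',t)$ under one of countably many analytic maps between open subsets of $\mathbb R^3$. These maps take $\mathcal N\times\mathbb R^2$ to null sets.

By induction, it now suffices to show that the positions from which the *next* stick position lies in $\mathcal N$ form a null set. By symmetry we assume that breakaway occurs at $u=\mu_s$, at a time $t_0$. The position is then $\mu_s+\cos\omega t_0$, so it is enough to show that the corresponding times $t_0$ form a null set.

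Suppose that $m$ slips follow, with stops at $t_1,\dots,t_m$. On the $j$th slip the position is
$$X_j(t)=X(t;t_0)+2\mu_d\sum_{i=1}^{j-1}(-1)^i\bigl(1-\cos(t-t_i)\bigr).$$
The stops solve $Y_j(t_0,\dots,t_j):=\dot X_j(t_j)=0$. Each $Y_j$ is entire, and it never vanishes identically in $t_j$ because of the term $-K\omega\sin\omega t_j$. By induction on $j$ and the local structure of real analytic plane curves, the real solutions form a countable union of points and of analytic graphs over $t_0$-intervals. On each graph the final position $X_m(t_m)$ is analytic in $t_0$. It remains to show that it is not constant.

Suppose that it is constant on some graph. We continue this graph to complex times. Put $U_0=\mathbb C$, with coordinate $t_0$. Inductively, let $U_j$ be the normalization of the irreducible component of $\{Y_j=0\}\subset U_{j-1}\times\mathbb C$ that contains the germ of our graph. On $U_m$, all $Y_j$ vanish and $X_m(t_m)$ is constant. By Lemma 2.2, $t_0(U_m)$ is dense in $\mathbb C$. We can therefore choose a sequence in $U_m$ with $\operatorname{Im}t_0\to-\infty$.

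Put $T_j=t_j-t_0$, and suppose that $\operatorname{Im}T_i$ is bounded for $i<j$. By (2.3),
$$2K^{-1}e^{-i\omega t_0}X_j(t_0+T)=\psi(T)+\psi_1(T),\qquad \psi(T):=e^{i\omega T}-\omega^2\cos T-i\omega\sin T,$$
where $\psi_1$ is a linear combination of $1,e^{\pm iT},e^{-i\omega T}$ whose coefficients tend to zero. Both $e^{iT}$ and $e^{-iT}$ occur in $\psi'$ with nonzero coefficients. Since $\omega<1$, one of them dominates $\psi'+\psi_1'$ when $|\operatorname{Im}T|$ is large. Hence $\operatorname{Im}T_j$ is bounded too.

It follows that $\psi(T_m)\to0$ and $\psi'(T_m)\to0$. But
$$\psi+i\psi'=(1-\omega)(e^{i\omega T}+\omega e^{-iT}),\qquad \psi-i\psi'=(1+\omega)(e^{i\omega T}-\omega e^{iT}).$$
A limit point $b$ of $\operatorname{Im}T_m$ thus satisfies $e^{-\omega b}=\omega e^{b}=\omega e^{-b}$. This gives $b=0$ and $\omega=1$, a contradiction. ∎

### 2.2. Expanding attractors

We call a solution segment *transversal* if $\dot u\neq0$ at each breakaway, and if each stop is reached with $\dot y\ne0$ and $|u|\ne\mu_s$.

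**Definition 2.4.** System (1.3) has an *expanding stick-slip attractor* if there are a compact interval $I\subset(\mu_s-1,\mu_s+1)$, a point $c\in\operatorname{int}I$, and maps $F:I\to I$ and $T:I\to(0,\infty)$ with the following properties.

- **(E1)** The solution from $\sigma(x)$ reaches $\sigma(F(x))$ after the time $T(x)$, at the end of a stick phase whose length is bounded below on $I$. For $x\neq c$ this segment is transversal.
- **(E2)** On each side of $c$, the maps $F$ and $T$ extend analytically to the closed subinterval. Both extensions of $F$ have nonzero derivative and take values in $\operatorname{int}I$.
- **(E3)** $\inf|(F^N)'|>1$ for some $N$.

The *basin* is the set of initial conditions whose solutions meet $\sigma(I)$.

Sticking erases one dimension, so a stick-slip solution has only one finite *Lyapunov exponent*. It is the exponential growth rate, per unit time, of the derivative of the stick position with respect to an earlier one, after transients are discarded.

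By (E3), this derivative grows exponentially along every orbit of $F$, and any two points of $I$ are eventually separated by $c$. In particular, all periodic solutions in the basin are unstable.

**Proposition 2.5.** *The basin of an expanding stick-slip attractor has nonempty interior. There are an ergodic invariant probability measure $\nu$ and a number $\lambda>0$ such that, for Lebesgue almost every initial condition in the basin, the Lyapunov exponent equals $\lambda$ and the time average of every continuous function $g$ converges to $\int g\,d\nu$.*

*Proof.* Take $x\ne c$ and a point inside the last slip before $\sigma(F(x))$. By transversality, all nearby solutions stick near $F(x)\in\operatorname{int}I$ and reach $\sigma(I)$. This proves the first claim.

We use the following theorem of Lasota, Li and Yorke [13, 14]; see also [3]. An interval map with finitely many $C^2$ branches, whose slopes have modulus at least some constant greater than $1$, has at least one and at most finitely many ergodic absolutely continuous invariant probability measures. Each is equivalent to Lebesgue measure on a finite union of intervals, and almost every orbit enters one of these unions.

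Applying this to $F^N$ and averaging over $N$ iterates gives the same conclusions for $F$. Each support contains $c$ in its interior. Otherwise $F^N$ would map the interior of its longest component homeomorphically into a component, contradicting (E3). Distinct ergodic measures are mutually singular, so there is exactly one such measure $m$.

Let $\nu$ be the image in phase space of the normalized suspension of $m$ with roof function $T$, and put $\lambda=\int\log|F'|\,dm\big/\int T\,dm>0$. By Birkhoff's theorem, the conclusions hold for the solution from $\sigma(x)$ unless $x$ lies in a null set $\mathcal N$. Any exceptional solution in the basin therefore sticks at a position in $\pm F(\mathcal N)$. Proposition 2.3 completes the proof. ∎

## 3. Existence of chaotic attractors for every friction ratio

Fix the ratio $\mu_s/\mu_d>1$ and an integer $n\ge1$. Define
$$\rho=\frac{\mu_s-\mu_d}{\mu_s+\mu_d}\in(0,1),\qquad k=\frac{8n^2\rho}{4n^2-1},\qquad p_1=\frac2{1-\rho},$$
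$$p_{\min}=\frac{k\,p_1}{1+k},\qquad p_{\max}=\frac{p_1}{\sqrt{1+k(1-\rho^2)}} .$$
The inequality $p_{\min}<p_{\max}$ is equivalent to $k^3(1-\rho^2)<1+2k$. It always holds, because $k^2(1-\rho^2)\le\frac{64}9\rho^2(1-\rho^2)\le\frac{16}9$.

**Theorem 3.1.** *Fix any ratio $\mu_s/\mu_d>1$, any $n\geq1$ and any $p_c\in(p_{\min},p_{\max})$. Put*
$$Q=(1+p_c)^2+kp_c^2+(1+\rho p_c)^2,$$
$$\omega=\frac{\pi}{2\pi n+2h},\qquad \mu_s=\kappa+\tfrac14\omega^2h^2(Q-2K).\tag{3.1}$$
*Then (1.3) has an expanding stick-slip attractor for all sufficiently small $h>0$, locally uniformly in $(\rho,p_c)$. Its Lyapunov exponent is bounded away from zero as $h\to0$.*

*In particular, for every ratio $\mu_s/\mu_d>1$, the conclusions of Proposition 2.5 hold on an open set of $(\omega,\mu_s)$ that accumulates at each of the points $\left(\frac1{2n},\frac1{4n^2-1}\right)$.*

*Proof.* We zoom in on the maximum of the forcing by writing
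$$x=1+\mu_s-\tfrac12\omega^2h^2q .$$
At the time $t=ha$ we then have
$$u-\mu_s=\tfrac12\omega^2h^2\bigl(a^2-q+O(h^2)\bigr).\tag{3.2}$$
All remainders below are analytic in $h$ and the scaled variables, which range over compact sets. The estimates may therefore be differentiated with respect to the scaled variables.

*Step 1: one slip.* Let a slip start from rest at position $q$ and time $s=h(1+p)$. By (3.1) and (3.2),
$$\kappa\cos\omega s-d=\mu_d+O(h^2),\qquad \mu_d=\kappa\,\frac{1-\rho}{1+\rho}+O(h^2).$$
For $h=0$, (2.2) reads $y(t)=-K\omega\sin\omega t+\mu_d\sin t$ with $\omega=1/(2n)$. On $(0,H)$ we have $|\sin t|\le\omega^{-1}\sin\omega t$. Since $\mu_d<\kappa$, the function $y$ is negative there, and its zeros at $0$ and $H$ are simple.

For small $h$ the slip therefore stops at a time $H+ha$, with $a$ analytic in $(p,q,h)$. Its duration is $2\pi n+h\vartheta$, where $\vartheta=1+a-p$. Setting (2.2) equal to zero gives $\kappa a+\mu_d\vartheta+\kappa(1+p)=O(h^2)$. Hence
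$$a=-1-\rho p+O(h^2),\qquad\vartheta=-(1+\rho)p+O(h^2).$$
By (2.1), the displacement is
$$-2K+h^2\left[\tfrac\kappa2\bigl(a^2+(1+p)^2\bigr)+\tfrac{\mu_d}2\vartheta^2+\kappa(1+p)\vartheta\right]+O(h^4)=-2K+\kappa h^2(1-\rho p^2)+O(h^4).$$
After applying $\mathbb S^{-1}$, the mass is thus at rest at time $ha$ and position $\hat q$, where
$$a=-1-\rho p+O(h),\qquad \hat q=Q-q-kp^2+O(h).\tag{3.3}$$

*Step 2: the return map.* We first drop the remainders. By (3.2), breakaway from a position $q>1$ occurs at $p=\sqrt q-1>0$. The first stop has position
$$F_0(q)=Q-q-kp^2 .$$
The mass sticks there if and only if $F_0(q)-(1+\rho p)^2>0$. This expression has negative derivative and vanishes at $q_c=(1+p_c)^2$.

For $q\ge q_c$ the mass reverses. We then apply (3.3) again, with $p$ replaced by $-2-\rho p$. The second stop has position and scaled time
$$F_1(q)=q+kp^2-k(2+\rho p)^2,\qquad \hat a=2\rho-1+\rho^2p .$$
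Direct calculation gives
$$\begin{aligned}F_1(q)-(1+\rho p)^2&=(1+k)(1-\rho)\bigl(2+(1+\rho)p\bigr)(p-p_{\min}),\\ F_1(q)-q&=k(1-\rho)\bigl(2+(1+\rho)p\bigr)(p-p_1).\end{aligned}$$
Consequently
$$\hat a^2<(1+\rho p)^2<F_1(q)<q\qquad\text{for }p_c\le p<p_1.\tag{3.4}$$
In this range the mass sticks at the second stop, by (3.2). The return map is therefore $F_0$ for $q<q_c$ and $F_1$ for $q\geq q_c$.

*Step 3: expansion.* We have
$$F_0'(q)=-1-\frac{kp}{1+p},\qquad F_1'(q)=1+k\,\frac{(1-\rho^2)p-2\rho}{1+p}.$$
The first is less than $-1$ for $p>0$. The second exceeds $1$ for $p\ge p_c$, because $k>\rho$ gives $(1-\rho)p>\frac{2k}{1+k}>\frac{2\rho}{1+\rho}$.

*Step 4: trapping.* We have $1<F_0(q_c)=(1+\rho p_c)^2<q_c$. Since $p_c<p_{\max}$, we also have
$$q_c<F_0^2(q_c)=1+2p_c+\bigl(1+k(1-\rho^2)\bigr)p_c^2<(1+p_1)^2 .$$
Choose $q_->1$ slightly below $F_0(q_c)$, and then $q_+<(1+p_1)^2$ slightly above $F_0(q_-)$. Since $F_0$ is decreasing, $F_0([q_-,q_c])\subset(q_-,q_+)$. By (3.4), also $F_1([q_c,q_+])\subset(q_-,q_+)$.

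All these inequalities are strict on compact intervals, and $q_c$ is a simple zero of the sticking condition. They therefore persist for small $h>0$, with $q_c$ moved by $O(h)$. This gives (E1)–(E3) on $[q_-,q_+]$ with $N=1$. The slopes stay away from $\pm1$ and the return times stay bounded, which gives the lower bound on $\lambda$.

Finally, $(h,p_c)\mapsto(\omega,\mu_s)$ is a local diffeomorphism for $h>0$, so the resulting parameter set is open. ∎

Mechanically, while the mass sticks at every turning point, the asymmetry of its motion grows. Eventually it arrives with too much spring force to stick, and the missed stick phase reduces the asymmetry. Both processes separate nearby solutions.

## 4. Global chaos near the Coulomb limit

Theorem 3.1 does not exclude other attractors. We now find parameters where there are none. We assume the following.

- **(A1)** For some integer $n\ge1$, we have $2n\omega<1$ and $\sin(n\pi\omega)>\dfrac{1-\omega^2}{1+\omega^2}$.

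Define
$$h=\tfrac12H-\pi n>0,\qquad x_0=K\cos\omega h,\qquad v=\omega\sin\omega h,\qquad\mu_0=\kappa\cos\omega h=\frac{\omega^2\sin(n\pi\omega)}{1-\omega^2}.$$
In this section $h$ is not small. The second inequality in (A1) says that $x_0-1>-\mu_0$, or equivalently that $\omega h<2\arctan\omega$. So (A1) holds on every interval $\left[\frac1{2n+1},\frac1{2n}\right)$, for example on $[\frac13,\frac12)$.

**Theorem 4.1.** *Suppose (A1), fix $\tau<1$ with $\tau\neq0$, and put*
$$\mu_s=\mu_0+\tau\Delta,\qquad\mu_d=\mu_s-\Delta .$$
*The following hold for all sufficiently small $\Delta>0$, locally uniformly in $(\omega,\tau)$ within each stated range.*

1. *If $0<\tau<1$, there is an unstable symmetric periodic solution $\Gamma$. Every solution either coincides with $\Gamma$ after finite time, or has upper and lower Lyapunov exponents*
$$\frac{\Delta^2}{\pi\omega\cos^2(n\pi\omega)}\Bigl[\tau(1-4\tau+2\tau^2)+O(\Delta)\Bigr].\tag{4.1}$$
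2. *If $0<\tau<1-1/\sqrt2$, there is an expanding stick-slip attractor whose basin contains every solution that does not merge with $\Gamma$. Lebesgue almost every solution of (1.3) equidistributes with respect to the same measure $\nu$ and has the same positive Lyapunov exponent. No periodic solution is stable.*
3. *If $\tau<0$, every solution has a negative upper Lyapunov exponent.*

The parameters in part 2 form an open subset of $(\omega,\mu_s,\mu_d)$-space. Parts 1 and 3 show that both ends of the interval $0<\tau<1-1/\sqrt2$ are sharp.

### 4.1. The limiting Coulomb problem

**Lemma 4.2.** *The Coulomb oscillator with $\mu=\mu_0$ has a symmetric periodic solution $(x_*,y_*)$. It sticks at $x_0$ on $[-h,h]$, with $|u_*|<\mu_0$ on $(-h,h)$, and it has $y_*<0$ on $(h,H-h)$. The stop at $H-h$ has $\dot y_*=2\mu_0$.*

*Proof.* On $(-h,h)$ we have $-\mu_0<x_0-1\le u_*<\mu_0$, and $u_*(h)=\mu_0$. Now use (2.1) and (2.2) with $s=h$ and $d=0$. After the time $2\pi n=H-2h$ they give $x=-x_0$, $y=0$ and $\dot y=2\mu_0$.

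It remains to exclude an earlier stop. By (2.2),
$$-\frac{y(h+t)}{K\omega}\ge W(t):=\sin\omega(h+t)-\bigl[\sin\omega h\cos t+\omega\cos\omega h\,|\sin t|\bigr].$$
On $(0,\pi]$ equality holds, and $W>0$ by the integral form of (2.2). On $[0,\pi n]$ the first term of $W$ is strictly increasing, while the bracket is even and $2\pi$-periodic. Hence $W>0$ on $(0,\pi n]$. Finally, $W(2\pi n-t)=W(t)$. ∎

The slip lasts exactly $n$ natural periods, so this orbit is linearly neutral; compare (2.4). It nevertheless controls the global dynamics.

**Lemma 4.3.** *Let $r>0$. If $\zeta:=\max(|\mu_s-\mu_0|,|\mu_d-\mu_0|)$ is small enough, locally uniformly in $\omega$, then every solution of (1.3) eventually stays within distance $r$ of $(x_*,y_*)$ and is sticking at all sufficiently late times $jH$, $j\in\mathbb N$.*

*Proof.* Let $f_*$ be the friction force of $x_*$. Put $w=x-x_*$ and $E=\frac12(w^2+\dot w^2)$. Then $\ddot w+w=f_*-f$ and
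$$\dot E=-(\mu_d|y|-yf_*)-(\mu_0|y_*|-y_*f)\le-|y|(\mu_0-|f_*|)+\zeta(|y|+|y_*|).\tag{4.2}$$
On $[jH,(j+1)H]$, the velocity $y$ differs by a uniformly bounded function from a harmonic oscillation of amplitude $\sqrt{2E(jH)}$. The weight $\mu_0-|f_*|$ is nonnegative, and it is positive inside the stick phases of $x_*$. For small $\zeta$ we therefore get
$$E((j+1)H)-E(jH)\le-c_0\sqrt{E(jH)}+C,$$
with uniform constants $c_0,C>0$. All solutions thus eventually remain in one fixed bounded set.

Suppose that the distance claim fails along a sequence with $\zeta\to0$ and $\omega$ convergent. Shift the offending solutions by whole forcing periods. Take a locally uniform limit of $(x,y)$ and a weak-$*$ limit of $f$. The result is a bounded solution on all of $\mathbb R$ with $|f|\le\mu_0$, $yf=\mu_0|y|$ and $E\not\equiv0$.

For this solution, both brackets in the middle of (4.2) are nonnegative, now with $\mu_d=\mu_0$. So $E$ is nonincreasing and has a positive limit at $-\infty$. Shifting towards $-\infty$ and passing to the limit again, we obtain a solution for which $E$ is a positive constant.

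Both brackets now vanish almost everywhere. Thus $y=0$ while $x_*$ sticks, and $f=f_*$ while $x_*$ slips. So $w$ is constant on each stick phase and solves $\ddot w+w=0$ on each slip. The slips have length $2\pi n$, so $w$ takes the same value $w_0$ on all stick phases. On these phases $|u_*+w_0|=|f|\le\mu_0$. Since $u_*(h)=\mu_0$ and $u_*(H+h)=-\mu_0$, we get $w_0=0$. Then $E=0$, a contradiction.

For the last claim we may decrease $r$ and $\zeta$. Then $|u|\le\mu_d-c_1$ on $[jH-h/2,jH]$ for large $j$, with a fixed $c_1>0$. On this interval $|y|$ decreases at rate at least $c_1$ until it vanishes. If $r<c_1h/2$, the mass is therefore sticking at time $jH$. ∎

### 4.2. A stroboscopic mapping

Write
$$\Delta=v\eta,\qquad\mu_s=\mu_0+v\beta,\qquad x=x_0-ve .$$
We use $O_j$ for an analytic function of $(e,\beta,\eta)$ that vanishes to order at least $j$ at the origin.

**Lemma 4.4.** *Let $e$, $\beta$ and $\eta>0$ be small. A solution that is sticking at $x_0-ve$ at time $0$ is sticking at $-(x_0-vR(e))$ at time $H$. Here $R=R_0$ for $e<c$ and $R=R_1$ for $e\ge c$, where $c=\beta+O(\beta^2+\eta^2)$ and*
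$$R_j(e)=-e-\tfrac12\eta(e+\beta)^2+\tfrac16(e+\beta)^3+\tfrac23\,j\,(\eta+e-\beta)^3+O_4.\tag{4.3}$$

*Proof.* Breakaway occurs at $s=h+p$, where $\cos\omega s=\cos\omega h-v(e+\beta)$. Thus $p=(e+\beta)(1+O_1)$.

The integral form of (2.2) shows that $y<0$ on an initial interval of fixed length. By Lemma 4.2, the slip therefore ends at a simple zero, after a time $\ell$ close to $2\pi n$. At $t=2\pi n$, (2.2) gives $y=2K\omega\cos\omega h\sin\omega p=2\mu_0p+O_3$ and $\dot y=2\mu_0+O_1$. Hence $\ell=2\pi n-p+O_2$.

Write the stopping position as $-(x_0-vR_0(e))$. Lemma 2.1 gives
$$-R_0'(e)=1+\eta(e+\beta)-\tfrac12(e+\beta)^2+O_3 .$$
If $e+\beta=0$, then $\ell=2\pi n$ exactly, and (2.1) gives $R_0(e)=-e$. Integrating from this point proves (4.3) for $j=0$.

After applying $\mathbb S^{-1}$, the stop occurs at time $a=s+\ell-H=-h+O_2$. There
$$\chi:=\frac{u-\mu_s}{v}=e-\beta+O_2 .$$
Let $c$ be the zero of $\chi$ as a function of $e$. For $e<c$ the mass sticks. It is still sticking at time $0$, since $u$ decreases on $[a,0]$ and $x_0-1>-\mu_0$.

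For $e\ge c$ the mass reverses, with $d=vM$ and $M:=\eta+\chi>0$. Since $\omega\sin\omega a=-v+O_2$, (2.2) gives
$$t^{-1}y(a+t)=-vM+\tfrac12(v+O_2)\,t+O(t^2).$$
This slip is short. It ends at a simple zero after the time $M(2+O_1)$, and its displacement is $-\frac23vM^3+O_4$. At its end $\dot y>0$, so $u<\mu_d$, and $u$ is close to $\mu_0$. The mass therefore sticks and is still sticking at time $0$. This proves (4.3) for $j=1$. ∎

### 4.3. Proof of Theorem 4.1

Here $\beta=\tau\eta$. Fix a small $r>0$, independent of $\eta$. By Lemmas 4.3 and 4.4, every solution is eventually described by an orbit of $R$ that stays in $|e|\le r$.

Suppose that $\tau<0$. By (4.3), any product of two consecutive derivatives of $R$ is positive and at most
$$1+2\eta\beta-\beta^2-e^2+O\bigl((\eta+|e|)^3\bigr)\le1-|\tau|\eta^2 .$$
This proves part 3.

Now let $0<\tau<1$. The map $R_0$ has a unique small fixed point $e_*=O(\eta^3)$, and $e_*<c$. This point defines $\Gamma$. The map $R$ exchanges the two sides of $e_*$, since $R_0$ is decreasing and $R_1(e)\le-e/2$ for $c\le e\le r$. It therefore suffices to study $R^2$ on $e>e_*$, where its branches are $F_j=R_0\circ R_j$.

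Put $e=\eta z$, and write $z_*=O(\eta^2)$ and $z_c=\tau+O(\eta)$ for the points corresponding to $e_*$ and $c$. In this coordinate, (4.3) gives
$$F_j(z)=z+\eta^2\bigl[D_j(z)+O(\eta(1+z)^4)\bigr],\qquad F_j'(z)=1+\eta^2\bigl[D_j'(z)+O(\eta(1+z)^3)\bigr],$$
where
$$D_j(z)=(2\tau-\tau^2)z-\tfrac13z^3-\tfrac23\,j\,(1+z-\tau)^3 .$$
Both branches are increasing. Put $A:=2\tau^2-\frac43\tau^3$. Then $0<A<\frac23$ and $D_j(\tau)=A-\frac23j$.

Integrating $F_0'-1$ from $z_*$ gives
$$F_0(z)-z=\eta^2(z-z_*)\bigl[2\tau-\tau^2-\tfrac13z^2+O(\eta)\bigr]>0\qquad\text{for }z_*<z\le z_c .$$
In particular, $\Gamma$ is unstable.

For $z\ge\tau$ we have $D_1'(z)\le-1$, and $D_1(\tau)<0$. As $D_1$ is a cubic with negative leading coefficient, $D_1(z)\le-c_2(1+z)^3$ for $z\geq z_c$ and some $c_2>0$. The remainder is $O(\eta+r)(1+z)^3$. For small $r$ we therefore have $F_1(z)<z$ on $[z_c,r/\eta]$.

Thus orbits move towards $z_c$ from both sides. By monotonicity, an orbit that crosses $z_c$ lands in $[F_1(z_c),F_0(z_c)]$. It follows that every orbit with $z>z_*$ enters
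$$I=[z_c-\eta^2,z_c+\eta^2],$$
and that each branch maps its closed half of $I$ into $\operatorname{int}I$. Together with the proof of Lemma 4.4, this gives (E1) and (E2) for $F=R^2|_I$.

On $I$ we have
$$F_j(z)-z=\eta^2\bigl[A-\tfrac23j+O(\eta)\bigr],\qquad\log F_j'(z)=\eta^2\bigl[2\tau-2\tau^2-2j+O(\eta)\bigr].\tag{4.4}$$
So $F_0$ expands and $F_1$ contracts, and we need to know how often each is used. Consider $N$ consecutive iterates in $I$, of which $N_1$ use $F_1$. Their total displacement is at most $2\eta^2$ in modulus, so the first formula in (4.4) gives
$$N_1=\tfrac32AN+O(1+N\eta).$$
The second formula then gives, uniformly on $I$,
$$\frac1N\log(F^N)'=\eta^2\bigl[2\tau(1-4\tau+2\tau^2)+O(\eta+N^{-1})\bigr].\tag{4.5}$$
The map $F$ advances time by one forcing period $2\pi/\omega$, and $\eta=\Delta/(\omega\cos n\pi\omega)$. This proves (4.1) and part 1.

For $0<\tau<1-1/\sqrt2$, the leading term of (4.5) is positive, so (E3) holds for large $N$. By Proposition 2.3, the solutions that merge with $\Gamma$ form a null set. The basin therefore has full measure, and part 2 follows from Proposition 2.5. All estimates are locally uniform in $(\omega,\tau)$. ∎

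## 5. Chaos in the regularized model

We now turn to the smooth system of [2, 12],
$$\dot x=y,\qquad\dot y=-u-\mu_d\phi(y/\varepsilon),\tag{5.1}$$
with $\omega$ fixed. We need only the following consequence of the assumptions made there.

- **(A2)** The function $\phi$ is smooth and odd, and it tends to $1$ at $+\infty$. For some $\delta>0$, we have $\max|\phi|=\phi(\delta)=\mu_s/\mu_d$ and $\phi\ge1$ on $[\delta,\infty)$.

Let $P_\varepsilon$ be the stroboscopic map of (5.1) over one forcing period.

**Theorem 5.1.** *Suppose that (1.3) has an expanding stick-slip attractor, as in Theorem 3.1 or part 2 of Theorem 4.1. There is an integer $N_0$ with the following property. For every $\phi$ satisfying (A2) and all sufficiently small $\varepsilon>0$, the map $P_\varepsilon^{N_0}$ has a compact forward invariant set on which it is semiconjugate to the full one-sided shift on two symbols. In particular, the topological entropy of $P_\varepsilon$ is at least $N_0^{-1}\log2$.*

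*Proof. Step 1: convergence.* Consider a transversal segment of (1.3) that starts and ends inside stick phases. Take solutions of (5.1) that start in the strip $|y|\le\varepsilon\delta$, with initial positions converging to that of the segment as $\varepsilon\to0$. We claim that they converge uniformly to the segment and end in the strip.

The friction force is bounded by $\mu_s$, so uniform limits exist along subsequences. We identify any such limit event by event. By symmetry, it suffices to treat one sign in each case.

- While $|u|<\mu_s$, the strip is forward invariant, because $\dot y=-u\mp\mu_s$ on $y=\pm\varepsilon\delta$. So the limit sticks until breakaway.
- Just after a transversal breakaway or reversal, the limit has $u>\mu_s$. Hence $\dot y\le\mu_s-u<0$, and the limit leaves $y=0$. Where $y\ne0$ it solves the slip equation, so it agrees with the segment until the next stop.
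- Near a transversal stop from $y>0$ with $|u|<\mu_s$, the quantity $-u-\mu_d$ is negative and bounded away from zero. We have $\dot y\le-u-\mu_d$ as long as $y\ge\varepsilon\delta$. The solutions therefore enter the strip at times converging to the time of the stop.

This proves the claim.

*Step 2: a horseshoe for $F$.* We use a standard interval growth argument. Choose $N$ with $|(F^N)'|\ge3$. Consider the endpoints of $I$ together with the points that hit $c$ in fewer than $N$ steps. Let $\ell_0$ be the least distance between two points of this finite set.

An open interval of length at most $\ell_0$ contains at most one such point. It thus has a subinterval whose image under $F^N$ is an interval at least $3/2$ times as long as the original. Repeating this, we find a subinterval that is mapped, avoiding $c$, onto an interval longer than $\ell_0$.

Cut $I$ into small equal closed cells of length at most $\ell_0/5$. From each cell, draw arrows to two disjoint cells in the interior of the long interval just obtained. Let $J$ be a cell in a terminal strongly connected component of this finite graph. Both arrows leaving $J$ extend to loops, which we label $1$ and $2$.

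The concatenations $1122$ and $2211$ take the same even number $2N_0$ of half periods. They give disjoint compact intervals $L_1,L_2\subset J$. Each is carried by transversal solutions, in $N_0$ forcing periods, onto an interval containing $J$ in its interior. We shrink the $L_i$ so that these images are only slightly larger than $J$.

*Step 3: crossing.* If the cells are small enough, (E1) provides a phase $t_*$ that lies inside the initial and final stick phases of all these solutions. Base $P_\varepsilon$ at $t_*$, and put $B_i=L_i\times[-\varepsilon\delta,\varepsilon\delta]$.

By Step 1 and compactness, for small $\varepsilon$ the map $P_\varepsilon^{N_0}$ sends $B_i$ into the strip, with its two vertical sides on opposite sides of $J$. The image of any curve that crosses $B_i$ horizontally therefore contains subcurves crossing $B_1$ and $B_2$. Taking nested subcurves, we see that every itinerary in $\{1,2\}^{\mathbb N}$ occurs. The itinerary map on the set of points that never leave $B_1\cup B_2$ is the required semiconjugacy. ∎

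## 6. Discussion

We have shown that $\mu_s>\mu_d$ is exactly the condition under which harmonic forcing can produce a chaotic attractor in the friction oscillator. The expansion comes from the jump in the friction force at breakaway, which is the second term in (2.4). It needs no velocity dependence of the dynamic friction, in contrast to models such as those in [8, 10]. This is also why Theorem 5.1, unlike the slow-forcing result of [12], does not depend on the details of $\phi$.

The attractors we construct are small. Their stick positions fill intervals of size $O(h^2)$ in Theorem 3.1 and $O(\Delta^3)$ in Theorem 4.1. In the second case the Lyapunov exponent is of order $\Delta^2$. This may explain why simulations find chaos most readily at large ratios.

Two questions remain open. We prove that almost every solution is chaotic only for ratios close to $1$, and we do not know whether every ratio admits such parameters. For the regularized model we obtain a horseshoe and convergence on finite time intervals, but not an attractor. To obtain one, the discontinuity of $F$ must be resolved, and there the canards of [2] are likely to matter.
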